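\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hq}{\hat q}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\law}{\xrightarrow{\ \mathrm{law}\ }}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]

\title[Resonances of random oscillatory potentials]
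{A short proof of Drouot's theorems on resonances of random oscillatory potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drouot proved that in odd dimensions the scattering resonances of a random
potential oscillating at scale $N^{-1}$ converge to those of its mean, with a
leading correction that is either Gaussian or deterministic. We give a short
proof of his three theorems, with slightly better exponents. It rests on a
two-term expansion for resonances under bounded perturbations, in which the
remainder is controlled by the $H^{-2}$ norm of the perturbation alone.
\end{abstract}

\maketitle

\section{Introduction}

A wave crossing a finely disordered material sees, to first approximation, only
the average of that material. Its frequencies and decay rates should therefore
be close to those of the averaged medium, and one would like to know the size
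and nature of the discrepancy. Drouot \cite{Dr} answered this question for the
operators $-\Delta+V_N$ on $\R^d$, $d$ odd, where
\[
V_N=q_0+V_\#,\qquad V_\#(x)=\sum_{j\in\Z^d\cap[-N,N]^d}u_j\,q(Nx-j).
\]
Here $q_0,q\in C_0^\infty(\R^d,\C)$, and the $u_j$ are real, bounded,
independent and identically distributed, with mean $0$ and variance $1$. The
purpose of this paper is to give a simpler proof of his results.

For a bounded, compactly supported potential $W$, the resolvent
$R_W(\lambda)=(-\Delta+W-\lambda^2)^{-1}$ continues meromorphically from
$\Im\lambda\gg1$ to $\C$. Its poles are the resonances of $W$, and they form the
set $\Res(W)$. The multiplicity of $\lambda\neq0$ is
\begin{equation}\label{eq:rank}
m_W(\lambda)=\rank\oint_\lambda R_W(\mu)\,2\mu\,d\mu .
\end{equation}
This formula is not suitable at $\lambda=0$: it gives multiplicity $0$ to the
resonance of the free line. At that point we use the order of vanishing of the
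Fredholm determinant, as the proofs in \cite{Dr} do; see \eqref{eq:mult}. We
abbreviate $m_\lambda=m_{q_0}(\lambda)$.

\subsection{Results}

Let $m$ be the order of vanishing at $\xi=0$ of
$\hq(\xi)=\int e^{-ix\cdot\xi}q(x)\,dx$. Set
\[
\kappa=\min(2,\ d/2+m),
\]
and fix any $\gamma\in(0,\kappa]$. The value used in \cite{Dr} is
$\gamma=\min(7/4,\ d/2+m)$.

\begin{theorem}\label{thm:1}
Suppose that $q_0$ has no resonance on $\partial\Dd(0,R)$. There are $C,c>0$
such that, with probability at least $1-Ce^{-cN^\gamma}$,
\[
\Res(V_N)\cap\Dd(0,R)\subset\bigcup_{\lambda\in\Res(q_0)\cap\Dd(0,R)}
\Dd\big(\lambda,N^{-\frac{\gamma}{2m_\lambda}}\big),
\]
and the disk centered at $\lambda$ in this union contains exactly $m_\lambda$
resonances of $V_N$, counted with multiplicity.
\end{theorem}

\begin{theorem}\label{thm:2}
Suppose that $q_0=0$. There are $C,c,A>0$ such that, with probability at least
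$1-Ce^{-cN^\gamma}$, the half-plane $\Im\lambda\ge-A\ln N$ contains no resonance
of $V_N$, except for a single one in $\Dd(0,N^{-\gamma/2})$ when $d=1$.
\end{theorem}

The third theorem concerns a \emph{simple} resonance $\lambda_0$ of $q_0$. This
means that for some smooth functions $f,g$,
\[
R_{q_0}(\lambda)-i\,\frac{f\otimes g}{\lambda-\lambda_0}
\quad\text{is holomorphic near }\lambda_0,
\]
where $f\otimes g$ has kernel $f(x)g(y)$. For a function $\psi=\psi_1+i\psi_2$
with $\psi_1,\psi_2$ real, put
\[
\Sigma[\psi]=\Big(\int_{[-1,1]^d}\psi_k\psi_\ell\Big)_{1\le k,\ell\le2}.
\]
We write $\NN(0,\Sigma[\psi])$ for the centered Gaussian law on $\C=\R^2$ with
this covariance, which may be degenerate. There are three cases.
\begin{itemize}
\item \textbf{Case I:} $d\in\{1,3\}$ and $\int q\ne0$.
\item \textbf{Case II:} $d=1$, $\int q=0$, $\int xq\neq0$, and
$(fg)'\not\equiv0$ on $[-1,1]$.
\item \textbf{Case III:} neither of the above.
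\end{itemize}
Note that $\kappa=d/2$ in Case I and $\kappa=3/2$ in Case II. In Case III we
have $d+2m\ge3$, that is, $\kappa\ge3/2$.

\begin{theorem}\label{thm:3}
Let $\lambda_0$ be a simple resonance of $q_0$. There are $C,c>0$ and random
variables $\lambda_N$ such that
$\Pp(\lambda_N\in\Res(V_N))\ge1-Ce^{-cN^{2\kappa}}$ and, as $N\to\infty$:
\begin{itemize}
\item in Case I, \
$\displaystyle\frac{N^{d/2}(\lambda_N-\lambda_0)}{i\int q}\law\NN(0,\Sigma[fg])$;
\medskip
\item in Case II, \
$\displaystyle\frac{N^{3/2}(\lambda_N-\lambda_0)}{i\int xq}\law\NN(0,\Sigma[(fg)'])$;
\medskip
\item in Case III, almost surely,
\[
N^2(\lambda_N-\lambda_0)\longrightarrow i\Lambda\int_{[-1,1]^d}fg,
\qquad\text{where }\
\Lambda=\frac1{(2\pi)^d}\int_{\R^d}\frac{\hq(\xi)\hq(-\xi)}{|\xi|^2}\,d\xi .
\]
\end{itemize}
\end{theorem}

\subsection{Interpretation and comments}

These statements contain Theorems 1, 2 and 3 of \cite{Dr}. There are two small
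gains: $\gamma$ may be as large as $2$ instead of $7/4$, and the exceptional
probability in Theorem \ref{thm:3} is $Ce^{-cN^{2\kappa}}$ instead of
$Ce^{-cN^{1/4}}$.

The three cases come from one deterministic formula. If $V$ stays bounded, has
support in a fixed ball and is small in $H^{-2}$, then $q_0+V$ has a resonance
\begin{equation}\label{eq:main}
\lambda_V=\lambda_0-i\int fg\,V+i\int fg\,V\,(1-\Delta)^{-1}V
+O\big(|V|_{H^{-2}}^{3/2}\big).
\end{equation}
For $V=V_\#$, the norm $|V|_{H^{-2}}$ has size $N^{-\kappa}$, and the remainder
is always negligible. The linear term is a sum of independent variables; it
dominates in Cases I and II. The quadratic term concentrates around its mean; it
gives the limit in Case III.

\subsection{Relation to existing work}

Deterministic oscillatory potentials were studied by Borisov--Gadyl'shin
\cite{BG}, Duch\^ene--Vuki\'cevi\'c--Weinstein \cite{DVW} and Drouot \cite{Dr2}.
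For random ones, Figari--Orlandi--Papanicolaou \cite{FOP} and Bal \cite{Ba}
proved central limit theorems for solutions of elliptic problems in low
dimensions, and \cite{Ba} also treats eigenvalues.

The only earlier proof of Theorems \ref{thm:1}--\ref{thm:3} that we know is that
of \cite{Dr}. It measures $V_\#$ in the multiplier norms $H^s\to H^{-s}$, $s=1,2$,
of Golowich--Weinstein \cite{GW}, and compares regularized determinants through
trace-class estimates. Its longest part is the analysis of the second term of a
Born series. This requires entrywise bounds on a $\lambda$-dependent matrix in
each half-plane, the three lines theorem in between, and a separate argument for
$d=1$, $\lambda_0=0$. None of these steps is needed here. We keep from \cite{Dr}
the splitting of the resolvent into polar and holomorphic parts, the resulting
scalar equation for a simple resonance, and the use of the Hanson--Wright
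inequality.

Several other ideas are borrowed. Inverting $I+VL$ through the smallness of
$(VL)^2$ is done in \cite{Ba,Dr}. The finite determinant in \S\ref{sec:2} is a
Weinstein--Aronszajn determinant \cite[\S IV.6]{Ka}. Christiansen \cite{Ch}
already avoided regularized determinants by means of Gohberg--Sigal theory
\cite{GS} and finite-rank determinants, in a related deterministic problem on
cylinders. That a perturbation need only be estimated on the unperturbed
eigenvectors is the principle behind Osborn's theorem \cite{Os} and its nonlinear
version by Moskow \cite{Mo}. Testing the equation against $(1-\Delta)^{-1}V$ is
an instance of the oscillating test function method of Murat--Tartar \cite{MT}.

\subsection{Strategy of proof}

Two observations shorten the argument. First, the poles of $R_{q_0}$ have smooth
coefficients, while the resolvent gains two derivatives. Hence $V$ enters the
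equation for resonances through pairings with functions bounded in $H^2$, and
the Hilbert norm $|V|_{H^{-2}}$ controls it in every dimension. Second, an error
$|V|_{H^{-2}}^{3/2}$ is affordable. One integration by parts then replaces the
continued resolvent in the quadratic term by the fixed operator
$(1-\Delta)^{-1}$, before any probability is used.

Section \ref{sec:2} proves \eqref{eq:main} and a localization lemma. Section
\ref{sec:3} estimates the three terms of \eqref{eq:main} for $V=V_\#$, and
Section \ref{sec:4} concludes. No result of \cite{Dr} is used.

\section{Deterministic tools}\label{sec:2}

We use the \emph{bilinear} pairing $\lr{a,b}=\int ab$, and the word
``symmetric'' refers to it. Sobolev norms are
$|a|_{H^s}=|(1-\Delta)^{s/2}a|_{L^2}$, and $\|\cdot\|$ is the operator norm on
$L^2$. We write $S=(1-\Delta)^{-1}$.

Fix $M$ such that the ball $\{|x|\le M\}$ contains $[-1,1]^d$ and $\supp q_0$.
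Let $\Omega=\{|x|<M+1\}$, and fix $\rho\in C_0^\infty$ equal to $1$ on $\Omega$.
Throughout this section $V$ is a measurable function with
\begin{equation}\label{eq:V}
|V|_\infty\le M,\qquad \supp V\subset\{|x|\le M\},\qquad
\eps:=|V|_{H^{-2}}\le1 .
\end{equation}
Constants never depend on $V$. We put $K(\lambda)=\rho R_0(\lambda)\rho$ and
$G(\lambda)=\rho R_{q_0}(\lambda)\rho$.

We rely on three standard facts, in which $W\in L^\infty$ is supported in
$\{|x|\le M\}$.

\smallskip
\noindent\textbf{Resolvents} \cite[\S\S2.1--2.2, 3.1--3.2]{DZ}. The family
$R_W(\lambda):L^2_{\rm comp}\to H^2_{\rm loc}$ is symmetric and meromorphic, with
principal parts of finite rank. The free resolvent $R_0$ has no pole, except for
a simple one at $0$ when $d=1$. Moreover,
\begin{equation}\label{eq:free}
\|K(\lambda)\|_{L^2\to H^1}\le Ce^{C_1\max(0,-\Im\lambda)},\qquad|\lambda|\ge1 .
\end{equation}

\noindent\textbf{Index} \cite{GS}, \cite[\S C.4]{DZ}. Let $B(\mu)$ be meromorphic
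near $\lambda$, with a principal part of finite rank. Assume that $B(\mu)-I$ is
compact and $B(\mu)$ is invertible for $\mu\ne\lambda$ close to $\lambda$. Then
\[
\ind_\lambda B=\frac1{2\pi i}\Tr\oint_\lambda B(\mu)^{-1}B'(\mu)\,d\mu
\]
is an integer, and it is additive under products. It vanishes if $B$ is
holomorphic and invertible at $\lambda$. If $B-I$ is a trace-class family, it
equals $\ord_\lambda\det B$, where $\ord$ counts zeros positively and poles
negatively.

\smallskip
\noindent\textbf{Multiplicities.} We have
\begin{equation}\label{eq:mult}
m_W(\lambda)=\ind_\lambda(I+WK)+
\begin{cases}1&\text{if $d=1$ and $\lambda=0$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
At $\lambda=0$ this is our definition. The integer $m_W(\lambda)$ is nonnegative,
and it is positive exactly when $\lambda\in\Res(W)$. For completeness, these
classical properties and the agreement with \eqref{eq:rank} are checked in
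\S\ref{sec:mult}.

\smallskip
The first lemma serves only to invert operators, so the value of its exponent is
unimportant.

\begin{lem}\label{lem:square}
Let $\theta=2/(d+6)$. For every symmetric operator $B:L^2\to H^1$,
\[
\|(VB)^2\|\le C\eps^\theta\|B\|_{L^2\to H^1}^2 .
\]
\end{lem}

\begin{proof}
Let $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$, $0<\delta\le1$, be an even
smooth mollifier. Then
$|\phi_\delta*V|_\infty\le\eps|\phi_\delta|_{H^2}\le C\eps\delta^{-2-d/2}$. For
$a,b\in H^1$ we also have
$|ab-\phi_\delta*(ab)|_{L^1}\le C\delta|\nabla(ab)|_{L^1}$. Therefore
\[
|\lr{V,ab}|\le|\lr{V,ab-\phi_\delta*(ab)}|+|\lr{\phi_\delta*V,ab}|
\le C(\delta+\eps\delta^{-2-d/2})|a|_{H^1}|b|_{H^1}.
\]
Take $\delta=\eps^\theta$. Since $\lr{BVBa,b}=\lr{V,(Ba)(Bb)}$, we obtain
$\|BVB\|\le C\eps^\theta\|B\|^2_{L^2\to H^1}$. It remains to multiply by $V$.
\end{proof}

Fix an open disk $D$ with no resonance of $q_0$ on its boundary. Write
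\[
G=L+F,
\]
where $F$ is the sum of the principal parts of $G$ at its poles in $D$. Then
$L(\lambda):L^2\to H^2$ is symmetric and holomorphic near $\overline D$.

At a pole, compare Laurent coefficients in
$(-\Delta+q_0-\lambda^2)R_{q_0}(\lambda)=I$, starting with the most singular one.
Elliptic regularity shows that the coefficients of the principal part have smooth
ranges. They are symmetric and of finite rank, so
\[
F(\lambda)=\sum_{k=1}^nc_k(\lambda)\,f_k\otimes g_k,\qquad f_k,g_k\in C_0^\infty,
\]
with rational functions $c_k$ whose poles lie in $D$.

Lemma \ref{lem:square} gives $\eps_0>0$ such that $\|(VL)^2\|\le1/2$ on
$\overline D$ when $\eps\le\eps_0$. We assume this from now on, and decrease
$\eps_0$ when needed. Then $I+VL$ has the inverse $(I-VL)(I-(VL)^2)^{-1}$. The
operator
\[
T(\lambda)=(I+VL(\lambda))^{-1}V
\]
is holomorphic near $\overline D$, with $\|T\|\le C$ on $\overline D$. It
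satisfies $T=V-VLT=V-TLV$.

\begin{lem}\label{lem:T}
Fix $a,b\in C_0^\infty$. For $\lambda\in\overline D$, the function $v=LTa$
satisfies
\[
Ta=V(a-v),\qquad|v|_{H^2}\le C,\qquad|v|_{L^2}\le C\eps,\qquad
|\lr{Ta,b}|\le C\eps .
\]
\end{lem}

\begin{proof}
The first two claims follow from $T=V-VLT$ and $\|T\|\le C$. They imply the last
one, because $\lr{Ta,b}=\lr{V,b(a-v)}$. For the third, note that for
$\psi\in L^2$,
\[
|\lr{LVa,\psi}|=|\lr{V,aL\psi}|\le\eps|aL\psi|_{H^2}\le C\eps|\psi|_{L^2}.
\]
Thus $|LVa|_{L^2}\le C\eps$, and $v=(I-LT)LVa$.
\end{proof}

We can now reduce to a scalar function. Put
\[
h(\lambda)=\det(I+TF)
=\det\big(\delta_{k\ell}+c_k(\lambda)\lr{T(\lambda)f_k,g_\ell}\big)_{1\le k,\ell\le n}.
\]
By Lemma \ref{lem:T}, $h=1+O(\eps)$ on $\partial D$. In particular
$h\not\equiv0$ if $\eps_0$ is small. The resolvent identity $G(I+q_0K)=K$ gives
\[
I+(q_0+V)K=(I+VG)(I+q_0K)=(I+VL)(I+TF)(I+q_0K).
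\]
Taking indices and using \eqref{eq:mult}, we find
\begin{equation}\label{eq:WA}
m_{q_0+V}(\lambda)=m_{q_0}(\lambda)+\ord_\lambda h,\qquad\lambda\in D .
\end{equation}

\begin{lem}\label{lem:loc}
There are $c_0,t_0>0$ with the following property. If $0<t\le t_0$ and
$\eps\le c_0t$, then the disks $\Dd(\mu,t^{1/m_\mu})$, $\mu\in\Res(q_0)\cap D$,
cover $\Res(q_0+V)\cap D$. The disk centered at $\mu$ contains exactly $m_\mu$
resonances of $q_0+V$, counted with multiplicity.
\end{lem}

\begin{proof}
Let $p(\lambda)=\prod_{\mu\in\Res(q_0)\cap D}(\lambda-\mu)^{m_\mu}$. By
\eqref{eq:WA}, $ph$ is holomorphic near $\overline D$, and its zeros in $D$ are
the resonances of $q_0+V$, with their multiplicities. We have
$|ph-p|\le C\eps$ on $\partial D$, hence on $\overline D$ by the maximum
principle.

For $t_0$ small, the disks of the statement have disjoint closures contained in
$D$, and $|p|\ge ct$ on the rest of $\overline D$. If $c_0$ is small, then
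$|ph-p|<|p|$ there. So $ph$ has no zero outside the disks, and Rouch\'e's theorem
counts its zeros in each of them.
\end{proof}

\begin{lem}\label{lem:exp}
Let $\lambda_0$ be a simple resonance of $q_0$. There is $\eps_0>0$ such that,
for $\eps\le\eps_0$, the potential $q_0+V$ has a resonance $\lambda_V$ that
depends continuously on $V\in L^\infty$ and satisfies \eqref{eq:main}.
\end{lem}

\begin{proof}
Take for $D$ a disk centered at $\lambda_0$ whose closure contains no other
resonance of $q_0$. Then $F=i(\lambda-\lambda_0)^{-1}\rho f\otimes\rho g$, and
\[
(\lambda-\lambda_0)h(\lambda)=\lambda-\lambda_0+i\lr{T(\lambda)\rho f,\rho g}.
\]
The last term is $O(\eps)$. By Rouch\'e's theorem this function has exactly one
zero $\lambda_V$ in $D$; it is simple and depends continuously on $V$. It is a
resonance by \eqref{eq:WA}: either $\lambda_V\neq\lambda_0$ and
$\ord_{\lambda_V}h=1$, or $\lambda_V=\lambda_0$ and $\ord_{\lambda_0}h=0$.

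Evaluate all operators at $\lambda_V$, and set $\sigma=T\rho f$ and $v=L\sigma$.
Lemma \ref{lem:T} gives
\begin{equation}\label{eq:v}
\sigma=V(f-v),\qquad \lr{\sigma,g}=O(\eps),\qquad|v|_{L^2}\le C\eps,\qquad
|v|_{H^1}\le|v|_{L^2}^{1/2}|v|_{H^2}^{1/2}\le C\eps^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{eq:exact}
\lambda_V-\lambda_0=-i\lr{\sigma,g}=-i\int fg\,V+i\lr{V,gv}.
\end{equation}

To compute the last term we use the equation solved by $v$. On $\Omega$ we have
$(-\Delta+q_0-\lambda^2)G(\lambda)\sigma=\sigma$. Taking the residue of the
equation for $R_{q_0}$ also gives $(-\Delta+q_0-\lambda_0^2)f=0$. Hence
\[
(-\Delta+q_0-\lambda^2)L(\lambda)\sigma
=\sigma+i(\lambda+\lambda_0)\lr{\sigma,g}f\quad\text{on }\Omega,
\]
for all $\lambda\in D$, including $\lambda_0$ by continuity. At
$\lambda=\lambda_V$, this and \eqref{eq:v} yield
\[
|{-\Delta v}-Vf|_{L^2(\Omega)}\le C\eps .
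\]
Let $\chi\in C_0^\infty(\Omega)$ equal $1$ on $\{|x|\le M\}$. By the Leibniz
rule,
\[
|(1-\Delta)(\chi gv)-fgV|_{L^2}\le C\eps+C|v|_{H^1}\le C\eps^{1/2}.
\]
Since $|SV|_{L^2}=\eps$, we conclude that
\[
\lr{V,gv}=\lr{SV,(1-\Delta)(\chi gv)}=\lr{SV,fgV}+O(\eps^{3/2}).
\]
Inserting this in \eqref{eq:exact} proves \eqref{eq:main}.
\end{proof}

\section{Large $N$ behavior of the random terms}\label{sec:3}

Write $e_j(x)=q(Nx-j)$, so that $V_\#=\sum_ju_je_j$. All sums run over
$\Z^d\cap[-N,N]^d$. The function $e_j$ is supported within distance $C/N$ of
$j/N$, so these supports have bounded overlap. We may thus choose $M$,
independent of $N$, such that $|V_\#|_\infty\le M$ almost surely and all the
$e_j$ are supported in $\{|x|\le M\}$.

\subsection{Probabilistic tools}

We use the Hanson--Wright inequality \cite{HW} in the following form. There are
$C,c>0$, depending only on the law of the $u_j$, such that for every complex
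matrix $\alpha$ and every $t>0$,
\begin{equation}\label{eq:HW}
\Pp\Big(\Big|\sum_{j,\ell}\alpha_{j\ell}u_ju_\ell-\Tr\alpha\Big|>t|\alpha|_\HS\Big)
\le Ce^{-ct}.
\end{equation}
Here $|\alpha|_\HS^2=\sum|\alpha_{j\ell}|^2$. This is \cite[Theorem 1.1]{RV}
applied to $\Re\alpha$ and $\Im\alpha$, with the operator norm bounded by the
Hilbert--Schmidt norm.

If $z_j$ are vectors in a Hilbert space and $\sum|z_j|^2\le\tau^2$, their Gram
matrix has trace and Hilbert--Schmidt norm at most $\tau^2$. So \eqref{eq:HW}
implies
\begin{equation}\label{eq:vec}
\Pp\Big(\Big|\sum_ju_jz_j\Big|>t\tau\Big)\le Ce^{-ct^2}.
\end{equation}

We also use a special case of the Lindeberg--Feller theorem
\cite[Proposition 2.27]{vdV}. Consider sums of independent centered random
vectors. If the summands are uniformly bounded by $o(1)$ and the covariance of
the sum tends to $\Sigma$, then the sum converges in law to $\NN(0,\Sigma)$.

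\subsection{Estimates on Sobolev norms}

\begin{lem}\label{lem:norm}
For $s=1,2$ we have $|e_j|_{H^{-s}}^2\le CN^{-d-\min(2s,\,d+2m)}$. Consequently
$\eps_N:=|V_\#|_{H^{-2}}$ satisfies
\begin{equation}\label{eq:tail}
\Pp(\eps_N>t)\le Ce^{-ct^2N^{2\kappa}},\qquad t>0 .
\end{equation}
\end{lem}

\begin{proof}
By Plancherel's formula,
\[
|e_j|_{H^{-s}}^2=\frac1{(2\pi N)^d}\int\frac{|\hq(\xi)|^2}{(1+N^2|\xi|^2)^s}\,d\xi .
\]
As $d$ is odd, $d+2m\ne2s$. If $d+2m<2s$, use $|\hq(\xi)|\le C|\xi|^m$ and
rescale $\xi$: the integral is $O(N^{-d-2m})$. If $d+2m>2s$, the integral is at
most $N^{-2s}\int|\hq|^2|\xi|^{-2s}=O(N^{-2s})$. In particular
$\sum|e_j|_{H^{-2}}^2\le CN^{-2\kappa}$, and \eqref{eq:vec} gives
\eqref{eq:tail}.
\end{proof}

\subsection{Estimates on the terms of the expansion}

Let $\varphi=\rho fg\in C_0^\infty$. For $V=V_\#$, the two integrals in
\eqref{eq:main} are
\[
X_N=\lr{\varphi,V_\#},\qquad Y_N=\lr{V_\#,\varphi SV_\#}.
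\]

\begin{lem}\label{lem:X}
In Case I, $N^{d/2}X_N/\int q\law\NN(0,\Sigma[fg])$. In Case II,
$N^{3/2}X_N/\int xq\law\NN(0,\Sigma[(fg)'])$. In Case III, $N^2X_N\to0$ almost
surely.
\end{lem}

\begin{proof}
We have $X_N=\sum u_j\beta_j$, where by Taylor's formula
\[
\beta_j=\frac1{N^d}\int q(x)\,\varphi\Big(\frac{j+x}N\Big)dx
=\frac{\varphi(j/N)}{N^d}\int q+\frac{\nabla\varphi(j/N)}{N^{d+1}}\cdot\int xq
+O(N^{-d-2}).
\]
In Cases I and II, the normalized variable is therefore
$N^{-d/2}\sum u_j\big(\psi(j/N)+O(N^{-1})\big)$, with $\psi=\varphi$ and
$\psi=\varphi'$ respectively. The summands are $O(N^{-d/2})$. The covariance is,
up to $O(N^{-1})$, a Riemann sum for $\Sigma[\psi]$. The Lindeberg--Feller
theorem applies.

In Case III, $\beta_j=O(N^{-d})$ if $d\ge5$, and $\beta_j=O(N^{-4})$ if $d=3$. If
$d=1$, both explicit terms vanish and $\beta_j=O(N^{-3})$. In all three
situations $\sum|\beta_j|^2=O(N^{-5})$. Apply \eqref{eq:vec} with $t=N^{1/4}$,
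and then the Borel--Cantelli lemma.
\end{proof}

\begin{lem}\label{lem:Y}
In Cases I and II, $N^\kappa\,\Ee|Y_N|\to0$. In Case III,
$N^2Y_N\to\Lambda\int_{[-1,1]^d}fg$ almost surely.
\end{lem}

\begin{proof}
We have $|Y_N|\le C|V_\#|_{H^{-1}}^2$. Hence
$\Ee|Y_N|\le C\sum|e_j|^2_{H^{-1}}\le CN^{-\min(2,2\kappa)}$ by Lemma
\ref{lem:norm}. This is $o(N^{-\kappa})$ when $\kappa<2$, which settles Cases I
and II.

In Case III, recall that $d+2m\ge3$. Write
$Y_N=\sum\alpha_{j\ell}u_ju_\ell$ with
$\alpha_{j\ell}=\lr{e_j,\varphi Se_\ell}$. In view of \eqref{eq:HW} with
$t=N^{1/4}$ and the Borel--Cantelli lemma, it suffices to show that
\[
N^2\Tr\alpha\to\Lambda\int_{[-1,1]^d}\varphi
\qquad\text{and}\qquad|\alpha|_\HS^2\le CN^{-5}.
\]

\emph{The trace.} We have $|(\varphi-\varphi(j/N))e_j|_{L^2}\le CN^{-1-d/2}$ and
$|Se_j|_{L^2}\le CN^{-d/2-3/2}$. Thus
$\alpha_{jj}=\varphi(j/N)\lr{e_j,Se_j}+O(N^{-d-5/2})$. By Plancherel's formula
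and dominated convergence,
\[
N^{d+2}\lr{e_j,Se_j}
=\frac1{(2\pi)^d}\int\frac{\hq(\xi)\hq(-\xi)}{N^{-2}+|\xi|^2}\,d\xi
\longrightarrow\Lambda .
\]
This quantity does not depend on $j$, and $N^{-d}\sum\varphi(j/N)$ is a Riemann
sum. The first claim follows.

\emph{The Hilbert--Schmidt norm.} For every $b\in H^1$,
\begin{equation}\label{eq:bessel}
\sum_j|\lr{e_j,b}|^2\le CN^{-3}|b|_{H^1}^2 .
\end{equation}
Indeed, the Cauchy--Schwarz inequality and the bounded overlap of the supports
bound the sum by $CN^{-d}|b|_{L^2}^2$, which is enough if $d\ge3$. If $d=1$, then
$q=Q'$ with $Q\in C_0^\infty$, so $\lr{e_j,b}=-N^{-1}\lr{Q(N\cdot-j),b'}$. The
same argument, applied to $Q$ and $b'$, gives \eqref{eq:bessel}. Now take
$b=\varphi Se_\ell$ and sum over $\ell$. By Lemma \ref{lem:norm},
\[
|\alpha|_\HS^2\le CN^{-3}\sum_\ell|e_\ell|_{H^{-1}}^2\le CN^{-5}.\qedhere
\]
\end{proof}

\section{Proofs of the theorems}\label{sec:4}

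The probability bounds need only be proved for large $N$, since the remaining
values of $N$ are covered by increasing $C$.

\subsection{Localization}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Apply Lemma \ref{lem:loc} with $D=\Dd(0,R)$, $V=V_\#$ and $t=N^{-\gamma/2}$. By
\eqref{eq:tail}, its hypothesis $\eps_N\le c_0t$ fails with probability at most
$Ce^{-cN^{2\kappa-\gamma}}$. Finally, $2\kappa-\gamma\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The zero potential has no resonance if $d\ge3$. If $d=1$ it has only the
resonance $0$, with multiplicity $1$. Theorem \ref{thm:1} with $R=1$ therefore
takes care of $|\lambda|<1$.

By \eqref{eq:tail}, we may also assume that $\eps_N\le N^{-\gamma/2}$. For
$|\lambda|\ge1$ and $\Im\lambda\ge-A\ln N$, Lemma \ref{lem:square} and
\eqref{eq:free} give
\[
\|(V_\#K(\lambda))^2\|\le CN^{2C_1A-\theta\gamma/2}.
\]
If $A$ is small and $N$ is large, this is less than $1$. Then $I+V_\#K(\lambda)$
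is invertible, and $\lambda$ is not a resonance by \eqref{eq:mult}.
\end{proof}

\subsection{Asymptotics of simple resonances}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\lambda_N$ be the resonance $\lambda_{V_\#}$ of Lemma \ref{lem:exp} when
$\eps_N\le\eps_0$, and let $\lambda_N=\lambda_0$ otherwise. This is a random
variable, and \eqref{eq:tail} gives
$\Pp(\lambda_N\notin\Res(V_N))\le Ce^{-cN^{2\kappa}}$.

By \eqref{eq:tail} and the Borel--Cantelli lemma, almost surely
$\eps_N\le N^{-\kappa}\ln N$ for all large $N$. For such $N$, \eqref{eq:main}
reads
\[
\lambda_N-\lambda_0=-iX_N+iY_N+O\big(N^{-3\kappa/2}(\ln N)^{3/2}\big).
\]
In Cases I and II, multiply by $N^\kappa$. The last two terms tend to $0$ in
probability, by Lemma \ref{lem:Y}. The conclusion follows from Lemma \ref{lem:X},
Slutsky's theorem and the symmetry of the Gaussian law. In Case III we have
$3\kappa/2\ge9/4$, so the remainder is $o(N^{-2})$. Lemmas \ref{lem:X} and
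\ref{lem:Y} then give the almost sure limit.
\end{proof}

\subsection{The formula for multiplicities}\label{sec:mult}

We close by checking the classical facts stated with \eqref{eq:mult}. When $d=1$,
the right side of \eqref{eq:mult} is the order of vanishing of
$\lambda\det(I+WK(\lambda))$. This is an entire function whose zeros are the
resonances of $W$ \cite[\S2.2]{DZ}, which covers the point $\lambda=0$ in
dimension one. In all other cases $R_0$ is holomorphic near $\lambda$, and we
argue as follows.

For a meromorphic family $B$, let $\nu(B)$ be the dimension of the space of germs
$B(\mu)a(\mu)$ at $\lambda$, with $a$ holomorphic, modulo holomorphic germs. It
does not increase if we multiply $B$ by holomorphic families or add one to it. By
the factorization theorem of \cite{GS}, $I+WK$ equals
$\operatorname{diag}\big((\mu-\lambda)^{k_1},\dots,(\mu-\lambda)^{k_r},I\big)$ up
to holomorphic invertible factors on both sides, with $k_\ell\ge1$ and
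$\ind_\lambda(I+WK)=\sum k_\ell$. So this index equals $\nu((I+WK)^{-1})$. The
identities
\[
(I+WK)^{-1}=I-WR_W\rho,\qquad R_W=R_0-R_0\rho(I+WK)^{-1}WR_0
\]
show that it also equals $\nu(R_W)$. This number is nonnegative, and it is
positive exactly at the poles of $R_W$.

If $\lambda\ne0$, use the coordinate $z=\mu^2-\lambda^2$ and put
$P=-\Delta+W-\lambda^2$. Let $\sum_{k\ge1}z^{-k}A_k$ and $\sum_{k\ge1}z^{-k}b_k$
be the principal parts of $R_W$ and $R_Wa$. From $(P-z)R_Wa=a$ we get
$b_{k+1}=Pb_k$, so the class of $R_Wa$ is determined by $b_1$. From $R_W(P-z)=I$
we get $A_{k+1}=A_kP$ on $H^2_{\rm comp}$, so the finite-dimensional ranges of
the $A_k$ decrease with $k$. As $a$ varies, $b_1$ therefore runs exactly through
the range of $A_1$. Hence $\nu(R_W)=\rank A_1$, which is \eqref{eq:rank}.

\end{document}
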